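# A short proof of the Dorfmeister–Kilian factorization of dressing matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister and Kilian characterized the dressing matrices that preserve the topology of a constant mean curvature surface, and factored them into a unitary loop and a loop commuting with the monodromy. We give a short proof based on the Cayley–Hamilton identity and Weierstrass' theorem on prescribed zeros. For surfaces with umbilics the unitary factor can be chosen meromorphic on all of $\mathbb C^*$, without branch cuts.

**Introduction.** A surface of constant mean curvature (CMC) has a harmonic Gauss map. It is therefore described by a loop group valued extended frame $F$ on its universal cover [DPW], and a loop $h$ acts on this frame by dressing [Uh], [BP]. The dressed surface need not close up as the original one does. Whether it does depends on how $h$ interacts with the monodromy $\chi$ of $F$. This was studied by Dorfmeister and Haak [DH1], [DH2], [DH3] and by Dorfmeister and Kilian [DK].

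The main result of [DK] has two parts. The first says that $h$ preserves the fundamental group exactly when each deck transformation admits a loop $L$ such that

(i) $LF=FW_+$ for a map $W_+$ into the positive loops,

(ii) $h\chi Lh^{-1}$ is holomorphic on $\mathbb C^*$,

(iii) $h\chi Lh^{-1}$ is unitary on $S^1$, and

(iv) $h\chi Lh^{-1}$ satisfies the closing conditions.

(The introduction of [DK] prints (ii) without $L$. The factor appears in the proof in [DK, 2.4], and 4.2 below shows that it is needed.) If the surface has an umbilic, then $L=\pm\mathrm{Id}$.

The second part carries the difficulty. It says that then $h=\mathcal M\mathcal C$, where $\mathcal C$ commutes with $\chi$, and $\mathcal M$ is meromorphic on a slit domain and unitary on $S^1$. The same holds without umbilics if $h\chi h^{-1}$ continues meromorphically to that domain.

The proof in [DK, 3.2–3.3] is the only one we know. It continues products of matrix entries case by case, analyses the branching of the eigenvalues, and makes $\mathcal M$ unitary with a matrix square root that requires further cuts. Three scalar Birkhoff splittings are used along the way.

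We prove instead that two meromorphic unitary loops $H,K$ with the same holomorphic trace are conjugate by a meromorphic unitary loop. For constant $X\in\mathrm{SU}(2)$, the matrix $KX-XH^{-1}$ intertwines $H$ and $K$, and on $S^1$ it is already unitary up to a real scalar. It remains only to cancel the zeros and poles of its determinant, and Weierstrass' theorem does this. The argument introduces no cuts. In the umbilic case it also removes the assumption in [DK] that $\operatorname{tr}\chi$ is not constant.

The ingredients are classical. The intertwiner is the usual solution of the quaternion equation $ax=xb$. Halving a symmetric divisor is the Fejér–Riesz argument, a version of which serves to unitarize monodromy in [Sch, Lemma 4.2] and [SKKR]. The norm equation solved in 3.1 is an analytic relative of those treated by Witt [Wi]. Similarity of holomorphic matrices without a unitarity condition is studied in [Gu], [Le]. Dressing matrices that keep a Delaunay monodromy unitary are described in [KRS].

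Chapter 1 fixes notation. Chapter 2 proves the characterization, by rewriting the computation of [DK, 2.4] in terms of cosets, and shows that isotropy commutes with monodromy. Chapter 3 proves the factorization. Chapter 4, which the proofs do not use, examines the role of the hypotheses. Section numbers of [DK] refer to the arXiv version.

## 1 Notation and basic results

We write $\mathrm{diag}[u,v]$ for a diagonal matrix and $\mathrm{off}[u,v]$ for the off-diagonal matrix with upper right entry $u$.

**1.1 Loops.** For $0<r\le1$ let
$$C_r=\{|\lambda|=r\},\qquad I_r=\{|\lambda|<r\},\qquad A_r=\{r<|\lambda|<1/r\}.$$
A matrix function $g$ is *twisted* if $g(-\lambda)=\sigma_3g(\lambda)\sigma_3$, where $\sigma_3=\mathrm{diag}[1,-1]$. Let $\Lambda_r$ be the group of twisted loops $C_r\to\mathrm{SL}(2,\mathbb C)$, in any of the regularity classes of [DK]. The subgroup $\Lambda_r^+$ consists of the loops that extend holomorphically to $I_r$. The subgroup $\Lambda_r^u$ consists of those that extend holomorphically to $A_r$ and are $\mathrm{SU}(2)$-valued on $S^1$. The Iwasawa decomposition [Mc], [DPW] reads
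$$\Lambda_r=\Lambda_r^u\,\Lambda_r^+,\qquad \Lambda_r^u\cap\Lambda_r^+=\mathrm U(1).\tag{1.1.1}$$

Identities on $C_r$ between boundary values of holomorphic functions on $I_r\setminus\{0\}$ persist in $I_r\setminus\{0\}$. For a scalar function put $f^*(\lambda)=\overline{f(1/\bar\lambda)}$. A holomorphic function $t$ on $\mathbb C^*$ that is real on $S^1$ satisfies $t=t^*$, so Liouville's theorem gives
$$t\text{ is bounded near }0\ \Longrightarrow\ t\text{ is constant}.\tag{1.1.2}$$

**1.2 Slit annuli.** A *slit annulus* is an open set $\Omega$ with $S^1\subset\Omega\subset\mathbb C^*$ that contains, with each $\lambda$, the segment from $\lambda$ to $1/\bar\lambda$. It deformation retracts onto $S^1$.

A *unitary loop on $\Omega$* is a meromorphic $2\times2$ matrix function on $\Omega$ that is $\mathrm{SU}(2)$-valued at all but finitely many points of $S^1$. It has determinant $1$. Being bounded along $S^1$, it has no pole there. Hence it is holomorphic on some $A_{r'}$ with $r'<1$ and $\mathrm{SU}(2)$-valued on all of $S^1$.

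Let $H\ne\pm\mathrm{Id}$ be a holomorphic unitary loop on $\mathbb C^*$ with trace $t$. Since $t^2-4\le0$ on $S^1$, the odd order zeros of $t^2-4$ lie off $S^1$ and are symmetric about it. Cutting $\mathbb C^*$ radially from these zeros, away from $S^1$, gives the slit annulus called $\mathbb S$ in [DK]. If $H$ is twisted, then $\mathbb S=-\mathbb S$. The sets $A_s$ with $s<1$ are slit annuli, and so are finite intersections of slit annuli.

**1.3 Untwisted loops.** If $\Omega=-\Omega$ is a slit annulus, so is $\Omega^2=\{\lambda^2:\lambda\in\Omega\}$. The map
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}a(\lambda^2)&\lambda\, b(\lambda^2)\\ \lambda^{-1}c(\lambda^2)&d(\lambda^2)\end{pmatrix}\tag{1.3.1}$$
is a group isomorphism from the unitary loops on $\Omega^2$ onto the twisted unitary loops on $\Omega$. It changes the trace $t(\lambda)$ into $t(\lambda^2)$.

**1.4 Frames and dressing.** Let $M$ be a Riemann surface with universal cover $\widetilde M$ and deck group $\Delta$. A *frame* is a smooth map $F:\widetilde M\to\Lambda_r^u$. The *extended frames* of CMC immersions [DPW] are frames that are holomorphic in $\lambda\in\mathbb C^*$. As in [DK], totally umbilic surfaces are excluded. A frame is *normalized* if $F(z_0)=\mathrm{Id}$ at some point $z_0$.

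For $h\in\Lambda_r$ and frames $F,\hat F$ we write $\hat F\in[h\#F]$ if $hF=\hat FB$ with $B:\widetilde M\to\Lambda_r^+$. If $F$ is a normalized extended frame and $h\in\Lambda_r^+$, this class contains a normalized extended frame $h\#F$ [BP]. The isotropy group of $F$ is
$$\mathrm{Iso}_r(F)=\{L\in\Lambda_r: F\in[L\#F]\}.$$
For normalized $F$, evaluation at $z_0$ shows that $\mathrm{Iso}_r(F)\subset\Lambda_r^+$. If the surface has an umbilic, then $\mathrm{Iso}_r(F)=\{\pm\mathrm{Id}\}$ by [DH2]. We use this last fact only to interpret the hypothesis of trivial isotropy.

**1.5 Divisors.** A divisor is an integer valued function with locally finite support. We use Weierstrass' theorem in the following form.

**Theorem** [Fo, Theorem 26.5]**:** Every divisor on a non-compact Riemann surface is the divisor of a meromorphic function. $\square$

## 2 Symmetries

**2.1 Definitions.** Let $\gamma\in\mathrm{Aut}(\widetilde M)$ and $\chi\in\Lambda_r^u$. The pair $(\gamma,\chi)$ is a *symmetry* of a frame $F$ if $\gamma^*F=\chi Fk$ for a smooth map $k:\widetilde M\to\mathrm U(1)$. For $\gamma\in\Delta$ one calls $\chi$ a *monodromy*. If $F$ is an extended frame, then $\chi=(\gamma^*F)k^{-1}F^{-1}$ is holomorphic on $\mathbb C^*$.

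We recall the standard closing criterion [DH1]. The immersion defined by $F$ at $\lambda=1$ descends to $M$ if and only if every $\gamma\in\Delta$ has a monodromy with
$$\chi(1)=\pm\mathrm{Id},\qquad\partial_\lambda\chi(1)=0.\tag{2.1.1}$$

**2.2 Symmetries & Dressing.** The characterization expresses the fact that $\mathrm{Iso}_r(F)$ is a stabilizer.

**Theorem:** Let $(\gamma,\chi)$ be a symmetry of a frame $F$. Let $h\in\Lambda_r$, $\hat F\in[h\#F]$ and $\hat\chi\in\Lambda_r^u$. Then $(\gamma,\hat\chi)$ is a symmetry of $\hat F$ if and only if
$$\hat\chi=h\chi Lh^{-1}\quad\text{for some }L\in\mathrm{Iso}_r(F).$$
Moreover, $\mathrm{Iso}_r(\hat F)=h\,\mathrm{Iso}_r(F)\,h^{-1}$, and $\chi$ normalizes $\mathrm{Iso}_r(F)$.

*Proof:* Let $\langle F\rangle:\widetilde M\to\Lambda_r/\Lambda_r^+$ be the map induced by $F$. The group $\Lambda_r$ acts on such maps from the left, the stabilizer of $\langle F\rangle$ is $\mathrm{Iso}_r(F)$, and $\langle\hat F\rangle=h\langle F\rangle$. This gives the formula for $\mathrm{Iso}_r(\hat F)$.

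By (1.1.1), the symmetry condition for $F$ is equivalent to $\gamma^*\langle F\rangle=\chi\langle F\rangle$. The condition for $\hat F$ thus reads $h\chi\langle F\rangle=\hat\chi h\langle F\rangle$, that is, $\chi^{-1}h^{-1}\hat\chi h\in\mathrm{Iso}_r(F)$. Finally, $\chi\langle F\rangle=\gamma^*\langle F\rangle$ has the same stabilizer as $\langle F\rangle$, because $\gamma$ is bijective. $\square$

Put $\hat L=hL^{-1}h^{-1}\in\mathrm{Iso}_r(\hat F)$. The condition becomes $\hat\chi=h\chi h^{-1}\hat L^{-1}$, as in [DK, 2.4]. For trivial isotropy it is $\hat\chi=\pm h\chi h^{-1}$. Applying the theorem to each element of a group of automorphisms gives [DK, 2.5].

**Corollary:** Let $F$ and $\hat F\in[h\#F]$ be extended frames, and suppose that the immersion of $F$ descends to $M$. The immersion of $\hat F$ descends to $M$ if and only if for each $\gamma\in\Delta$ some $L\in\Lambda_r$ satisfies (i)–(iv).

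*Proof:* Condition (i) says that $L\in\mathrm{Iso}_r(F)$. By the theorem and 2.1, the monodromies of $\hat F$ are exactly the loops $h\chi Lh^{-1}$ satisfying (i)–(iii). Condition (iv) is (2.1.1). $\square$

**2.3 Symmetries & Isotropy.** The following lemma is needed only when the isotropy is not trivial.

**Lemma:** Let $(\gamma,\chi)$ be a symmetry of a normalized extended frame $F$, with $t=\operatorname{tr}\chi$ not constant. Then $\chi$ commutes with every $L\in\mathrm{Iso}_r(F)$.

*Proof:* Let $E$ be the complex linear span of $\mathrm{Iso}_r(F)$. Its elements are holomorphic in $I_r$. By Theorem 2.2, $E$ contains $Y=\chi L\chi^{-1}-L$ and is invariant under
$$T:Z\mapsto\chi Z\chi^{-1}+\chi^{-1}Z\chi.$$
Since $\chi+\chi^{-1}=t\,\mathrm{Id}$, we have
$$\chi Y-Y\chi^{-1}=(\chi^2+\mathrm{Id})L\chi^{-1}-\chi L(\mathrm{Id}+\chi^{-2})=0.$$
Hence $TY=(\chi^2+\chi^{-2})Y=(t^2-2)Y$. It follows that $(t^2-2)^nY=T^nY$ is holomorphic at $0$ for every $n\ge0$.

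Suppose $Y\not\equiv0$. The case $n=1$ shows that $t^2-2$ is meromorphic at $0$, and large $n$ rules out a pole. Then $t$ is constant by (1.1.2), a contradiction. $\square$

## 3 Factorization & Monodromy

**3.1 Conjugacy of unitary loops.** If $\det H=1$ and $\operatorname{tr}H=t$, then $\det(x\,\mathrm{Id}+yH)=x^2+txy+y^2$. We first observe that the zeros and poles of this expression can be prescribed.

**Lemma:** Let $t$ be holomorphic on a domain $\Omega\subset\mathbb C$, with $t^2\not\equiv4$. Every divisor $D$ on $\Omega$ is the divisor of $x^2+txy+y^2$ for some meromorphic functions $x,y$ on $\Omega$.

*Proof:* Let $\Sigma\to\Omega$ be the two-sheeted Riemann surface of $\mu^2-t\mu+1=0$. It has one or two components, none of them compact. A prime will denote composition with the exchange of sheets, so that $\mu+\mu'=t$ and $\mu\mu'=1$.

Over each point $a$ in the support of $D$ choose one point of $\Sigma$ and give it multiplicity $D(a)$. By 1.5, the result is the divisor of a meromorphic function $g$ on $\Sigma$. The functions
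$$y=\frac{g-g'}{\mu-\mu'},\qquad x=g-y\mu$$
are invariant under the exchange of sheets, so they are meromorphic on $\Omega$. We have $x^2+txy+y^2=gg'$, and this function has divisor $D$. (At a branch point $a$ its order is $2D(a)$ on $\Sigma$, hence $D(a)$ on $\Omega$.) $\square$

**Theorem:** Let $H$ and $K$ be unitary loops on a slit annulus $\Omega$ with the same holomorphic trace $t$. Then $K=UHU^{-1}$ for a unitary loop $U$ on $\Omega$. If $\Omega=-\Omega$ and $H,K$ are twisted, then $U$ can be chosen twisted.

*Proof:* The twisted statement follows from the untwisted one by (1.3.1). If $t\equiv\pm2$, then $H=K=\pm\mathrm{Id}$ and we take $U=\mathrm{Id}$. So assume $t^2\not\equiv4$. Recall that the quaternions $\mathbb H=\mathbb R\cdot\mathrm{SU}(2)$ form a real algebra, and that $\det>0$ on $\mathbb H\setminus\{0\}$.

For constant $X\in\mathrm{SU}(2)$ put
$$N=KX-XH^{-1}.$$
This matrix is $\mathbb H$-valued on $S^1$, and Cayley–Hamilton gives
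$$KN-NH=(K^2-tK+\mathrm{Id})X=0.$$
Choose $X$ with $N\not\equiv0$. This is possible, since otherwise $K=H^{-1}$ would commute with all of $\mathrm{SU}(2)$ and so equal $\pm\mathrm{Id}$.

The function $p=\det N$ is non-negative on $S^1$ and not identically zero. Thus $p=p^*$, and its zeros on $S^1$ have even order. Let $D$ be the part of its divisor inside $S^1$ plus half of the part on $S^1$. The divisor of $p$ is then the sum of $D$ and its reflection in $S^1$. By the lemma, choose $x,y$ such that $q=x^2+txy+y^2$ has divisor $-D$, and put
$$P=N\,(x\,\mathrm{Id}+yH)(x^*\mathrm{Id}+y^*H).$$
Then $KP=PH$. On $S^1$, away from finitely many points, the product of the last two factors is a polynomial in $H$ with real coefficients. So $P$ is $\mathbb H$-valued there.

Since $t=t^*$, we have $\det P=p\,q\,q^*$. This function has neither zeros nor poles in $\Omega$ and is positive on $S^1$. As $\Omega$ deformation retracts onto $S^1$, it has a holomorphic square root that is positive on $S^1$. Take $U=P/\sqrt{\det P}$. $\square$

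**Remark:** On the slit annuli of [DK], the function $t^2-4$ has only zeros of even order. Then $\Sigma$ is unbranched, so it is either two copies of $\Omega$ or the plane domain $\{w:w^2\in\Omega\}$. The results of [DK] therefore need only Weierstrass' theorem for plane domains. The version for Riemann surfaces serves to remove the cuts.

**3.2 The factorization theorem.** For $\Omega\subset\mathbb C^*$ put $\Omega_r=\{\lambda\in\Omega:|\lambda|\le r\}$. Identities involving meromorphic functions are understood away from their poles.

**Theorem:** Let $h:I_r\cup C_r\to\mathrm{SL}(2,\mathbb C)$ be continuous, and holomorphic in $I_r$. Let $H:\mathbb C^*\to\mathrm{SL}(2,\mathbb C)$ be holomorphic. Let $\Omega\subset\mathbb C^*$ be a domain meeting $I_r$, and suppose that $K=hHh^{-1}$ extends meromorphically from $\Omega_r$ to $\Omega$.

a) If $\operatorname{tr}H$ is not constant and the eigenvalues $\mu^{\pm1}$ of $H$ are holomorphic on $\Omega$, then
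$$h=\mathcal M\,\mathcal C,\qquad[\mathcal C,H]=0\qquad\text{on }\Omega_r,\tag{3.2.1}$$
where $\mathcal M$ is meromorphic on $\Omega$ and $\det\mathcal M=\det\mathcal C=1$.

b) If $\Omega$ is a slit annulus and $H,K$ are unitary loops on $\Omega$, then (3.2.1) holds with $\mathcal M$ a unitary loop on $\Omega$. If moreover $\Omega=-\Omega$ and $h,H$ are twisted, both factors can be chosen twisted.

*Proof:* By the identity theorem, $\det K=1$ and $\operatorname{tr}K=\operatorname{tr}H$ on $\Omega$, and in the twisted case $K$ is twisted. It suffices to find $\mathcal M$ of the required kind with $K=\mathcal MH\mathcal M^{-1}$, because then $\mathcal C=\mathcal M^{-1}h$ commutes with $H$.

In a), both $H$ and $K$ have the two distinct eigenvalues $\mu^{\pm1}$ in the field of meromorphic functions on $\Omega$. So there are invertible matrices $V,W$ over this field with
$$V^{-1}KV=\mathrm{diag}[\mu,\mu^{-1}]=W^{-1}HW.$$
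Rescale one column of each so that $\det V=\det W=1$, and take $\mathcal M=VW^{-1}$.

In b), take $\mathcal M=U$ from Theorem 3.1. $\square$

For $\Omega=\mathbb S\cap A_s$ with $0<s<r$, where $\mathbb S$ is the cut domain used in [DK], parts a) and b) give the theorem and the final corollary of [DK, 3.2]. The factorization on a segmented circle $C_l\cap\Omega$ is obtained by restriction. All but countably many of these circles miss the poles of $\mathcal M$.

**3.3 Dressing matrices that preserve a monodromy.** We can now prove the second part of the main result.

**Theorem:** Let $F$ be a normalized extended frame and $h\in\Lambda_r^+$. Suppose that $F$ and $h\#F$ have monodromies $\chi$ and $\hat\chi$ with respect to $\tau\in\Delta$. Assume one of the following:

a) $\mathrm{Iso}_r(F)=\{\pm\mathrm{Id}\}$. In this case put $\Omega=\mathbb C^*$.

b) $\operatorname{tr}\chi$ is not constant, and $h\chi h^{-1}$ extends meromorphically to a slit annulus $\Omega=-\Omega$ that meets $I_r$.

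Then $h=\mathcal M\mathcal C$ on $\Omega_r$, where $\mathcal M$ is a twisted unitary loop on $\Omega$, and $\mathcal C$ is twisted, has determinant $1$ and commutes with $\chi$.

*Proof:* By Theorem 3.2 b) we need only show that $K=h\chi h^{-1}$ is a unitary loop on $\Omega$. Theorem 2.2 gives $\hat\chi=h\chi Lh^{-1}$ with $L\in\mathrm{Iso}_r(F)$. In case a) this says $K=\pm\hat\chi$, and we are done.

In case b), Lemma 2.3 shows that $K$ commutes with $\hat\chi$ on $\Omega_r$, and hence on $\Omega$. Also $\hat\chi\ne\pm\mathrm{Id}$, for otherwise $\chi=\pm L^{-1}$ would be holomorphic at $0$ and have constant trace by (1.1.2). So at all but finitely many points of $S^1$ the matrix $\hat\chi$ has distinct eigenvalues, and $K$ preserves its two orthogonal eigenlines. The eigenvalues of $K$ are those of $\chi$, which have modulus $1$ and product $1$. Thus $K\in\mathrm{SU}(2)$ at these points. $\square$

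Let $\mathbb S$ and $\hat{\mathbb S}$ be the slit annuli of $\chi$ and $\hat\chi$. Case b) with $\Omega=\mathbb S\cap\hat{\mathbb S}\cap A_s$ is the theorem of [DK, 3.3]. Case a) covers all surfaces with umbilics. It is the corollary of [DK, 3.3], without the cuts and without the condition on the trace.

## 4 Arbitrary isotropy and the vacuum

**4.1 Untwisted factors.** If the continuation hypothesis in 3.3 b) is dropped, a weaker factorization remains.

**Proposition:** Let $F$ be a normalized extended frame and $h\in\Lambda_r^+$. Let $\chi,\hat\chi$ be monodromies of $F$ and $h\#F$ with respect to $\tau$, with traces $t,\hat t$, and suppose that $t$ is not constant. Then there is a slit annulus $\Omega$, dense in $\mathbb C^*$, with the following property. On each component of $\Omega\cap I_r$ one can write $h=\mathcal M\mathcal C$, where $[\mathcal C,\chi]=0$ and $\mathcal M$ is a unitary loop on $\Omega$, not necessarily twisted.

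*Proof:* As in 3.3, $K=h\chi h^{-1}$ commutes with $\hat\chi\neq\pm\mathrm{Id}$. Hence on $I_r\setminus\{0\}$
$$K-\tfrac t2\,\mathrm{Id}=\phi\,\bigl(\hat\chi-\tfrac{\hat t}2\,\mathrm{Id}\bigr)$$
with $\phi$ meromorphic. Taking determinants gives $\phi^2=R:=(t^2-4)/(\hat t^2-4)$.

The function $R$ is even, and non-negative on $S^1$. Define $\Omega$ by cutting radially from its zeros and poles of odd order, away from $S^1$. Since $R$ is even, a square root continued once around $S^1$ changes sign an even number of times. So $R$ has a meromorphic square root on $\Omega$, which is real on $S^1$. Thus $K$ continues from each component of $\Omega\cap I_r$ to a function on $\Omega$ that has determinant $1$ and is $\mathbb H$-valued on $S^1$. Theorem 3.1 now gives $\mathcal M$, and we put $\mathcal C=\mathcal M^{-1}h$. $\square$

**4.2 Delaunay surfaces.** We use the dressing matrix of [DK, 4.4]. Let $A=\mathrm{off}[1,1]$ and let $F=\exp((w\lambda^{-1}-\bar w\lambda)A)$ be the frame of the round cylinder. The translation $w\mapsto w+\pi i/2$ has monodromy $\chi=\exp(\tfrac{\pi i}2(\lambda^{-1}+\lambda)A)$, which satisfies (2.1.1).

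Choose $\alpha,\beta>0$ with $\alpha+\beta=1$ and $\alpha\beta=1/16$. Put $u=\alpha+\beta\lambda^2$ and $v=\beta+\alpha\lambda^2$. For small $r$ the loops
$$h=\mathrm{diag}[(u/v)^{1/4},(v/u)^{1/4}],\qquad L=\chi^{-1}\exp(2\pi i\lambda^{-1}\sqrt{uv}\,A)$$
lie in $\Lambda_r^+$. Since $L$ commutes with $F$, it satisfies (i). The loop
$$h\chi Lh^{-1}=\exp(2\pi i\lambda^{-1}\mathrm{off}[u,v])$$
satisfies (ii) and (iii). It satisfies (iv) because $\lambda^{-1}\sqrt{uv}$ has value $1$ and derivative $0$ at $\lambda=1$. So $h$ preserves the fundamental group.

On the other hand, $hAh^{-1}=\mathrm{off}[b,1/b]$ with $b=\sqrt{u/v}$, which has branch points in $\mathbb C^*$. Hence $h\chi h^{-1}$ is not holomorphic on $\mathbb C^*$, and $L$ cannot be omitted from (ii).

Moreover, $u/v$ has winding number $\pm2$ along $S^1$, so no continuation of $b$ is even there. For twisted $\mathcal M$, however, the off-diagonal entries of $\mathcal MA\mathcal M^{-1}$ are even. So the unitary factor in Proposition 4.1 cannot always be twisted. The same caveat applies to the separate statement about the vacuum in [DK, 4.3], of which Proposition 4.1 gives an untwisted version.
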